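\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}^N}
\newcommand{\sph}{\mathbb{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{\bf Large time behavior for a quasilinear reaction-diffusion equation on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of all the nontrivial solutions with bounded, nonnegative and compactly supported data to
$$
\partial_tu=\Delta u^m+u^p, \quad (x,t)\in\hyp\times(0,\infty),
$$
for $N\geq2$ and $1<p<m$. There are a speed $c>0$ and an \emph{unbounded} wave profile $\phi$, depending only on $m,p,N$, and a Lipschitz function $h$ on the sphere at infinity, depending on the datum, such that for every $\eps>0$ and all large $t$
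$$
\phi(ct-J_h(x)-\eps)\leq u(x,t)\leq\phi(ct-J_h(x)+\eps), \quad x\in\hyp.
$$
Here $\Delta J_h=N-1$ and $J_h=r-h(\omega)+o(1)$ as $r\to\infty$. Thus the free boundary is $r=ct+h(\omega)+o(1)$, with no logarithmic correction, and on compact sets $u^{m-p}$ has an expansion with terms of order $t$, $\ln t$ and $1$. Up to constants, the functions $h$ that occur are dense among continuous functions, so solutions \emph{need not become radial}. We also find the exact grow-up constant for bounded data in any $L^q$, $q<\infty$, and show that it is maximal among manifolds with the same Cheeger constant and a Sobolev inequality.
\end{abstract}

\noindent {\bf Mathematics Subject Classification 2020:} 35B40, 35C07, 35K57, 35K65, 58J35.

\smallskip

\noindent {\bf Keywords and phrases:} reaction-diffusion equations, hyperbolic space, grow-up, traveling waves, free boundary, entropy.

\section{Introduction}

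The subject of this paper is the asymptotic behavior as $t\to\infty$ of the solutions to
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+u^p, \quad (x,t)\in\hyp\times(0,\infty), \qquad u(\cdot,0)=u_0,
\end{equation}
where $\hyp$ is the hyperbolic space of curvature $-1$ and
\begin{equation}\label{range.exp}
1<p<m, \quad N\geq2.
\end{equation}
Except in Theorem \ref{th.const}, the initial condition satisfies
\begin{equation}\label{icond}
u_0\in L^{\infty}(\hyp), \quad u_0\geq0, \quad u_0\not\equiv0, \quad {\rm supp}\,u_0\subset B_{R_0} \ \text{for some } R_0>0.
\end{equation}
We use polar coordinates $(r,\omega)\in(0,\infty)\times\sph$ around a point $o$, in which the metric is $dr^2+\sinh^2r\,d\omega^2$, and we write $B_R=\{r<R\}$.

In $\real^N$, all nontrivial solutions blow up in finite time in the range \eqref{range.exp}, see \cite[Chapter IV]{S4}. Grillo, Muratori and Punzo \cite{GMuP19} discovered that negative curvature changes this picture. For compactly supported data they proved global existence when $p\leq(m+1)/2$, with the upper bound $Ct^{1/(m-2p+1)}$ if $p<(m+1)/2$. For large data they obtained lower bounds of order $t^{\alpha}$ with $\alpha<1/(m-1)$. Grillo, Meglioli and Punzo \cite{GMeP21} then proved global existence for all $p\in(1,m)$ and data in $L^m$, with an upper bound $Ce^{Ct}$ for $t\geq1$, on manifolds of dimension $N\geq3$ supporting the Sobolev and Poincar\'e inequalities. Large solutions therefore grow up. How they do so was left open, and \cite{GMeP21} asks explicitly whether small data have a different long-time behavior. The later works \cite{GMeP21b,MOP25} concern reaction exponents above the diffusion exponent. To our knowledge, no asymptotic profile and no location of the free boundary have been obtained for \eqref{eq1}, even for radial solutions.

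Much more is known for related problems with bounded solutions. The porous medium equation on $\hyp$ is analyzed in \cite{Va15}. Fronts for semilinear equations on $\hyp$, and their relation with horospherical waves, are studied in \cite{MPT15}, and convergence to a wave is proved in \cite{GGQ26} for the Fisher-KPP equation and symmetric data. For degenerate diffusion in the Euclidean space we refer to \cite{DQZ20,Ga20}, and for the persistence of nonradial perturbations of bistable fronts to \cite{Ro04}. In these reaction-diffusion problems the front leaves a constant state behind. Eq. \eqref{eq1} has no such state, and the region behind the front needs its own description.

Our starting point is the recent paper of Iagar, Latorre and S\'anchez \cite{ILS26} on $\partial_tu=\Delta u^m+(1+|x|)^{\sigma}u^p$ in $\real^N$, with $\sigma<-2$. Its key idea is that, since $p<m$, multiplying a stationary solution by $\lambda$ gives a supersolution if $\lambda>1$ and a subsolution if $\lambda<1$. Combined with unbounded special solutions of a limit equation, which have an interface and are found by an ODE analysis, this controls inner and outer sets on two different scales. We carry this idea over to Eq. \eqref{eq1}. The special solution is now an unbounded traveling wave, and we let $\lambda$ tend to one as $t\to\infty$. This gives stability of the wave. Convergence then follows from an explicit entropy.

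\medskip

\noindent \textbf{Main results.} We first fix the notion of solution, following \cite{GMuP19}. Let $M$ be a complete, connected, noncompact Riemannian manifold.

\begin{definition}\label{def.weak}
A weak solution on $M\times[0,T)$ with datum $u_0\in L^\infty(M)$ is a function $u\geq0$, bounded on $M\times(0,T')$ for every $T'<T$, such that
$$
\int_0^T\!\!\int_M(u\,\partial_t\varphi+u^m\Delta\varphi+u^p\varphi)+\int_Mu_0\,\varphi(\cdot,0)=0, \quad \varphi\in C_c^{\infty}(M\times[0,T)).
$$
By \emph{the} solution we mean the minimal one. It is the increasing limit of the solutions $u_j$ to the homogeneous Dirichlet problems on an exhaustion of $M$ by smooth bounded domains.
\end{definition}

On $\hyp$ we always set $k:=N-1$. A Busemann function $b$ satisfies $|\nabla b|=1$ and $\Delta b=k$. Hence $\phi(ct-b(x))$ solves Eq. \eqref{eq1} when
\begin{equation}\label{TW}
c\phi'=(\phi^m)''-k(\phi^m)'+\phi^p.
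\end{equation}
For each $k>0$, Lemma \ref{lem.wave} singles out a speed $c=c(k)=c(1)k^{-(m+p-2)/(m-p)}>0$ and a continuous solution $\phi$ to \eqref{TW}. It vanishes on $(-\infty,0]$, is increasing on $(0,\infty)$ and satisfies
\begin{equation}\label{phi.inf}
\phi(\xi)^{m-p}=\frac{m-p}{mk}\,\xi+\frac{p}{mk^2}\ln\xi+B+o(1) \quad {\rm as} \ \xi\to\infty,
\end{equation}
for a constant $B=B(m,p,k)$. Given $h\in C(\sph)$, we denote by $J_h$ the unique solution to
\begin{equation}\label{Jh}
\Delta J_h=k \ \ {\rm in} \ \hyp, \qquad J_h(r,\omega)-r+h(\omega)\to0 \ \ \text{uniformly as } r\to\infty,
\end{equation}
see Lemma \ref{lem.J}. Thus $J_0$ is radial and $J_0-J_h$ is the Poisson integral of $h$.

Our main theorem describes the solution in the whole space by a single formula.

\begin{theorem}\label{th.conv}
Assume \eqref{range.exp} and \eqref{icond}. Then $u$ is global and there is a unique Lipschitz function $h:\sph\to\real$ with the following property. For every $\eps>0$ there is $t_{\eps}>0$ such that
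\begin{equation}\label{conv}
\phi(ct-J_h(x)-\eps)\leq u(x,t)\leq\phi(ct-J_h(x)+\eps), \quad x\in\hyp, \ t\geq t_{\eps}.
\end{equation}
\end{theorem}

We call $h$ the \emph{shift} of $u$. The error in \eqref{conv} sits inside the argument of $\phi$, so the estimate is precise both where $u$ vanishes and where $u$ is large.

\begin{theorem}\label{th.regions}
In the setting of Theorem \ref{th.conv}, the following holds as $t\to\infty$.
\begin{itemize}
\item[(a)] For large $t$ the positivity set of $u(t)$ is $\{r<R(\omega,t)\}$, where $R(\cdot,t)$ is Lipschitz uniformly in $t$, and $R(\omega,t)=ct+h(\omega)+o(1)$ uniformly on $\sph$.
\item[(b)] $u(x,t)^{m-p}-\phi(ct-J_h(x))^{m-p}\to0$ uniformly in $\hyp$.
\item[(c)] Uniformly on compact sets,
$$
u(x,t)^{m-p}=\frac{m-p}{mk}\big(ct-J_h(x)\big)+\frac{p}{mk^2}\ln(ct)+B+o(1).
$$
\end{itemize}
\end{theorem}

On $\hyp$ this answers the question of \cite{GMeP21} for the data \eqref{icond}: small and large data behave alike, and all that remains of the datum is $h$. Note the logarithmic term in the amplitude and its absence from the position of the front, in contrast with \cite{DQZ20}. The next result shows that $h$ can have essentially any shape.

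\begin{theorem}\label{th.dense}
For every $g\in C(\sph)$ and $\eps>0$ there are $a\in\real$ and a datum satisfying \eqref{icond} whose shift obeys $\|h-g-a\|_{\infty}\leq\eps$.
\end{theorem}

If $u$ is radial about some point, the hyperbolic law of cosines shows that $e^{-h}$ is an affine function of $\omega\in\real^N$. By Theorem \ref{th.dense}, there are thus solutions whose free boundary does not approach a family of concentric spheres, whatever the center.

Our last result drops the compactness of the support and applies to other manifolds. We assume that, for some $k>0$, $n>2$, $C_S>0$ and all $v\in C_c^{\infty}(M)$,
\begin{equation}\label{cheeger}
k\|v\|_1\leq\|\nabla v\|_1, \qquad \|v\|_{2n/(n-2)}\leq C_S\|\nabla v\|_2.
\end{equation}
Both inequalities hold, with $k=N-1$, on every $N$-dimensional Cartan-Hadamard manifold with sectional curvature at most $-1$, see \cite{Ya75,HS74}. One can take $n=N$ if $N\geq3$, and any $n>2$ if $N=2$ by interpolation.

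\begin{theorem}\label{th.const}
Let $1<p<m$, let $M$ satisfy \eqref{cheeger} and let $0\leq u_0\in L^q(M)\cap L^{\infty}(M)$ for some $q\in[1,\infty)$. Then $u$ is global and
\begin{equation}\label{const}
\limsup_{t\to\infty}\frac{\|u(t)\|_{\infty}^{m-p}}{t}\leq\frac{m-p}{mk}\,c(k).
\end{equation}
If $M=\hyp$, $k=N-1$ and $u_0\not\equiv0$, then $\|u(t)\|_{\infty}^{m-p}/t$ converges to the right-hand side of \eqref{const}, and so does $u(x,t)^{m-p}/t$, uniformly on compact sets.
\end{theorem}

Besides the idea from \cite{ILS26}, the proofs use several classical tools. Barriers with an exponentially decaying perturbation and a converging shift go back to Fife and McLeod \cite{FM77}, and the reflection argument is that of Aleksandrov, used for the porous medium equation in \cite{CVW87}. We have not seen the entropy of Section \ref{sec.ent} elsewhere. The completion of a square behind it is in the spirit of \cite{BD96}, and the quantity it dissipates is a version of the shape defect function of \cite{AHR23}.

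\medskip

\noindent \textbf{Structure of the paper.} Section \ref{sec.stat} uses stationary barriers to show that all solutions grow up. Section \ref{sec.wave} constructs the wave and its entropy, and Section \ref{sec.stab} proves the stability of waves with a prescribed shift. Theorems \ref{th.conv}, \ref{th.regions} and \ref{th.dense} are proved in Section \ref{sec.proof} and Theorem \ref{th.const} in Section \ref{sec.const}. Some open questions close the paper.

\section{Stationary sub- and supersolutions. Grow-up on compact sets}\label{sec.stat}

We write $\LL u:=\partial_tu-\Delta u^m-u^p$ and use the following standard facts, for which we refer to \cite{ACP82,DiB83,GMuP19,VPME}.

$\bullet$ Bounded weak sub- and supersolutions on a smooth bounded domain which are ordered on the parabolic boundary are ordered.

$\bullet$ Bounded solutions are continuous for $t>0$, with a local modulus of continuity depending on the solution only through its bound, and are smooth where positive. Moreover, $u_j$ is continuous in time with values in $L^1$, and $u_j^m\in L^2(0,T;H_0^1)$.

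$\bullet$ Let $F\in C^1([0,\infty))$ be convex, with $F(0)=0$ and $F'$ locally Lipschitz on $(0,\infty)$. Then, in integrated form,
\begin{equation}\label{chain}
\frac{d}{dt}\int F(u)=\int_{\{u>0\}}\left[F'(u)u^p-mu^{m-1}F''(u)|\nabla u|^2\right]
\end{equation}
holds for compactly supported solutions, and also for $u_j$ if $F'(0)=0$. To see this, test the equation with $(F'(u)-F'(\delta))_+$, let $\delta\to0$ and add $F'(0)$ times the mass balance.

\smallskip

The condition $p<m$ enters through the identity
\begin{equation}\label{scaling}
\LL v=(\lambda^{m-p}-1)v^p \quad {\rm for} \quad v(x,t)=\lambda u(x,\lambda^{m-1}t), \quad \LL u=0.
\end{equation}
For $\lambda>1$, $v$ is a supersolution with a larger datum. By comparison, a global solution satisfies the estimate of B\'enilan-Crandall type \cite{BC81}
\begin{equation}\label{BC}
u(x,t)\leq(T/t)^{1/(m-1)}u(x,T), \quad 0<t<T.
\end{equation}

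For a smooth bounded domain $\Omega$, let $E_{\Omega}$ solve $-\Delta E_{\Omega}=1$ with zero boundary values. For large $\lambda$, the function $\lambda(1+E_{\Omega})^{1/m}$ is a stationary supersolution in $\Omega$. Hence each $u_j$ is global and bounded. The next lemma combines the lower barrier argument of \cite{ILS26} with a change of unknown from \cite{BK92}.

\begin{lemma}\label{lem.grow}
Assume \eqref{range.exp} and \eqref{icond}. Then $u(x,t)\to\infty$ as $t\to\infty$, uniformly on compact subsets of $\hyp$.
\end{lemma}

\begin{proof}
Set $\kappa=(m-p)/m$ and let $u_j$ be the Dirichlet solution in $B_j$, $j>R_0$. There are $t_1>0$ and a ball $\Omega\Subset B_j$ such that $u_j(t_1)>0$ on $\overline{\Omega}$. Let $S=(\kappa E_{\Omega})^{1/(m-p)}$, extended by zero. Since $1/\kappa>1$, the function $S^m=(\kappa E_{\Omega})^{1/\kappa}$ is $C^1$ and $\Delta S^m\geq-S^p$. Thus $\lambda S$ is a stationary subsolution for $\lambda\in(0,1)$, and $\lambda S\leq u_j(t_1)$ if $\lambda$ is small.

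The Dirichlet solution in $B_j$ with datum $\lambda S$ is nondecreasing in time and bounded. It therefore converges locally uniformly to some $U\not\equiv0$ with $-\Delta U^m=U^p$, and $U>0$ in $B_j$ by the strong maximum principle. The concavity of $w\mapsto w^{\kappa}$ gives $-\Delta(U^{m-p}/\kappa)\geq1$. As $\Delta\ln\cosh r\leq N$, the maximum principle yields
$$
U^{m-p}\geq\frac{\kappa}{N}(\ln\cosh j-\ln\cosh r) \quad {\rm in} \ B_j.
$$
Since $u\geq u_j$ and $j$ is arbitrary, the claim follows.
\end{proof}

\section{An unbounded traveling wave and its entropy}\label{sec.wave}

In this section $k>0$ is arbitrary.

\subsection{Construction of the wave}

A general theory of waves for equations with convection and reaction can be found in \cite{GK04}. We need precise information at infinity and give a direct proof. Writing $(\phi^m)'=Q(\phi)$ turns \eqref{TW} into
\begin{equation}\label{ODE}
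Q'(s)=c+ms^{m-1}\left(k-\frac{s^p}{Q(s)}\right), \quad s>0, \qquad Q(0)=0, \quad Q'(0)=c.
\end{equation}

\begin{lemma}\label{lem.wave}
There is exactly one $c>0$ for which \eqref{ODE} has a solution $Q\in C^1([0,\infty))$, positive on $(0,\infty)$, with $kQ(s)/s^p\to1$ as $s\to\infty$. This solution is unique, it satisfies $kQ>s^p$ and $Q'>c$ on $(0,\infty)$, and for some $\delta\in(0,m-p)$
\begin{equation}\label{Q.inf}
\frac{kQ(s)}{s^p}=1+\frac{p}{mk^2}s^{p-m}+O(s^{p-m-\delta}), \qquad Q'(s)=O(s^{p-1}) \quad {\rm as} \ s\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
With $Q=sy$, problem \eqref{ODE} becomes
$$
y(s)=c+ks^{m-1}-\frac{m}{s}\int_0^s\frac{\tau^{m+p-2}}{y(\tau)}\,d\tau.
$$
Since $m+p>2$, the contraction principle gives a unique local solution, depending continuously on $c$. We continue it as long as $Q>0$. The function $D:=kQ-s^p$ is positive for small $s>0$, locally uniformly in $c$. As long as $D\geq0$ we have $c\leq Q'\leq c+kms^{m-1}$, so the solution persists.

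Let $\mathcal{A}$ be the set of $c>0$ for which $D$ takes a negative value. It is open. If $c\notin\mathcal{A}$, then $s^p\leq kcs+k^2s^m$ for all $s>0$, which is false for small $c$. Hence $\mathcal{A}\neq\emptyset$.

Define $s_1$ by $s_1^{m-p}=4p/(mk^2)$. Let $\mathcal{B}$ be the set of $c>0$ for which there is $s_0>s_1$ with $D>0$ on $(0,s_0]$ and $D(s_0)>s_0^p$. It is open, and it contains all large $c$ because $Q\geq cs$ as long as $D\geq0$. At a point $s>s_1$ where $kQ=2s^p$ we have $kQ'>mk^2s^{m-1}/2>2ps^{p-1}$. Thus, for $c\in\mathcal{B}$, the inequality $D>s^p$ persists on $[s_0,\infty)$, and $\mathcal{A}\cap\mathcal{B}=\emptyset$.

By connectedness there is $c\notin\mathcal{A}\cup\mathcal{B}$. For this $c$ we have $D\geq0$ and $Q\geq cs$ on $(0,\infty)$. If $D(s)=0$ for some $s>0$, then $D'(s)=0$, that is, $kc=ps^{p-1}$. This contradicts $s^p=kQ(s)\geq kcs$. Hence $D>0$ and $Q'>c$ on $(0,\infty)$, and $D\leq s^p$ for $s>s_1$.

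To prove \eqref{Q.inf} we write
$$
D'=aD-f, \qquad a(s)=\frac{mk^2s^{m-1}}{s^p+D(s)}, \quad f(s)=ps^{p-1}-kc,
$$
and note that $a\geq mk^2s^{m-p-1}/2$ for $s>s_1$. Suppose that $g$ has polynomial growth and $g'\leq ag-f$ for large $s$. Then $D\leq g$ for large $s$, since otherwise $(D-g)'\geq a(D-g)$ would make $D-g$ grow faster than any power. In the same way, $g'\geq ag-f$ implies $D\geq g$. The choice $g=4ps^{2p-m}/(mk^2)$ gives $D=O(s^{2p-m})$, whence $a=mk^2s^{m-p-1}(1+O(s^{p-m}))$. Now take $0<\delta<\min\{m-p,p-1\}$ and
$$
g_{\pm}=\frac{p}{mk^2}s^{2p-m}(1\pm s^{-\delta}), \quad \text{so that} \quad ag_{\pm}-f-g_{\pm}'=\pm ps^{p-1-\delta}(1+o(1)).
$$
We get $g_-\leq D\leq g_+$ for large $s$. This is the first part of \eqref{Q.inf}, and the second follows from $Q'=c+ms^{m-1}D/Q$.

Finally, suppose that $c_1<c_2$ both have the stated property. Then $P=Q_2-Q_1$ is positive near zero and $P'=c_2-c_1+ms^{m+p-1}P/(Q_1Q_2)$. So $P$ stays positive and grows faster than any power, which is impossible.
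\end{proof}

The dependence of $c$ on $k$ stated in the Introduction follows from uniqueness, since $Q_k(s)=k^{-(m+p)/(m-p)}Q_1(k^{2/(m-p)}s)$. We define $\phi$ by
$$
\phi(\xi)=0 \ \ {\rm for} \ \xi\leq0, \qquad \xi=\int_0^{\phi(\xi)}\frac{ms^{m-1}}{Q(s)}\,ds \ \ {\rm for} \ \xi>0.
$$
The integral converges at zero and diverges at infinity. Both $\phi$ and $(\phi^m)'=Q(\phi)$ are locally absolutely continuous on $\real$, and \eqref{TW} holds in the sense of distributions. For $y=\phi^{m-p}$, \eqref{Q.inf} gives
$$
\frac{d\xi}{dy}=\frac{mk}{m-p}\left[1-\frac{p}{mk^2y}+O\big(y^{-1-\delta/(m-p)}\big)\right] \quad {\rm as} \ y\to\infty,
$$
and \eqref{phi.inf} follows by integration. The quotient $\phi/\phi'=m\phi^m/Q(\phi)$ tends to zero as $\xi\to0^+$ and is equivalent to $(m-p)\xi$ at infinity. Hence there is $C_0>0$ such that
\begin{equation}\label{phi.est}
\phi\leq C_0(\phi'+\phi^p), \qquad \phi\leq C_0(1+\xi)\phi', \qquad \xi>0.
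\end{equation}

\subsection{The entropy}\label{sec.ent}

For $s\geq0$ we set
$$
\eta(s)=\exp\int_0^s\frac{Q'(\tau)-c}{Q(\tau)}\,d\tau, \qquad F(s)=\int_0^s\eta, \qquad G(s)=2\int_0^s\eta'Q, \qquad w(s)=\eta(s)\big(kQ(s)-s^p\big).
$$
The first integrand is positive, and it is $O(\tau^{m-2})$ near zero by \eqref{ODE}. Thus $F$ is convex and $G(s)$ is a locally Lipschitz function of $s^m$. Also, $w>0$ on $(0,\infty)$. From $\eta'Q=\eta(Q'-c)$ and \eqref{ODE} we obtain
\begin{equation}\label{ident}
\eta Q-G=cF, \qquad \frac{\eta'Q^2}{ms^{m-1}}=w.
\end{equation}
On the set $\{u>0\}$ we introduce the \emph{phase} $Z=\phi^{-1}(u)$. Since $\nabla u=Q(u)\nabla Z/(mu^{m-1})$, we have $mu^{m-1}\eta'(u)|\nabla u|^2=w(u)|\nabla Z|^2$ and $\nabla G(u)=2w(u)\nabla Z$. Therefore, for every unit vector $X$,
\begin{equation}\label{square}
\eta(u)u^p-mu^{m-1}\eta'(u)|\nabla u|^2=k\eta(u)Q(u)+\langle\nabla G(u),X\rangle-w(u)|\nabla Z+X|^2.
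\end{equation}

\begin{proposition}\label{prop.ent}
Let $k=N-1$ and let $u$ be a global solution on $\hyp$ which has compact support on bounded time intervals. Then
$$
\int_0^{\infty}\mathcal{D}(t)\,dt\leq\int_{\hyp}F(u_0), \qquad \mathcal{D}(t):=e^{-kct}\int_{\{u(t)>0\}}w(u)|\nabla Z+\nabla r|^2.
$$
\end{proposition}

\begin{proof}
We insert \eqref{square} with $X=\nabla r$ into \eqref{chain}. Since $\Delta r=k\coth r\geq k$ and $G\geq0$,
$$
\int\langle\nabla G(u),\nabla r\rangle=-\int G(u)\Delta r\leq-k\int G(u).
$$
Together with \eqref{ident}, this gives $\frac{d}{dt}\big(e^{-kct}\int F(u)\big)\leq-\mathcal{D}(t)$. It remains to integrate in time.
\end{proof}

\section{Sub- and supersolutions with a prescribed shift}\label{sec.stab}

In this section and the next one we work on $\hyp$, with $k=N-1$. The function $\psi:=(\cosh r)^{-1/2}$ is smooth and satisfies
\begin{equation}\label{psi}
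0<\psi\leq1, \qquad |\nabla\psi|\leq\psi, \qquad -\Delta\psi=\left(\frac N2-\frac34\tanh^2r\right)\psi\geq\frac{\psi}{4}.
\end{equation}

\begin{lemma}\label{lem.J}
For every $h\in C(\sph)$, problem \eqref{Jh} has a unique solution, and $\|J_h-J_g\|_{\infty}\leq\|h-g\|_{\infty}$. If $g$ is smooth, then $\big||\nabla J_g|^2-1\big|\leq C_g\psi$ for some $C_g>0$.
\end{lemma}

\begin{proof}
Uniqueness and the first estimate follow from the maximum principle. By uniform approximation it suffices to construct $J_g$ for smooth $g$. Let $\tilde J$ be smooth and equal to $r-g(\omega)$ for $r\geq1$. Then $\Delta\tilde J-k$ and $|\nabla\tilde J|^2-1$ are $O(e^{-2r})$. We solve $\Delta v=k-\Delta\tilde J$ in $B_j$ with zero boundary values. By \eqref{psi}, $|v|\leq C\psi$ with $C$ independent of $j$. Letting $j\to\infty$ we obtain a solution in $\hyp$ with the same bound, and interior estimates on unit balls give $|\nabla v|\leq C\psi$. We take $J_g=\tilde J+v$.
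\end{proof}

The following proposition applies the mechanism behind \eqref{scaling} to the wave. It is essential that $K_0$ does not depend on $g$.

\begin{proposition}\label{prop.stab}
There are $\eps_0\in(0,1/2]$ and $K_0>0$, depending only on $m,p,N$, with the following property. For every smooth $g$ and $\eps\in(0,\eps_0]$ there is $\zeta_*=\zeta_*(g,\eps)$ such that, if $u_0$ satisfies \eqref{icond}, $T\geq0$ and $\zeta_0\geq\zeta_*$, then:
\begin{itemize}
\item[(a)] If $u(T)\leq(1+\eps)\phi(\zeta_0-J_g)$, then $u(T+t)\leq\phi(\zeta_0+ct-J_g+K_0\eps)$ for all large $t$.
\item[(b)] If $u(T)\geq(1-\eps)\phi(\zeta_0-J_g)$, then $u(T+t)\geq\phi(\zeta_0+ct-J_g-K_0\eps)$ for all large $t$.
\end{itemize}
Moreover, $u$ is global and has compact support on bounded time intervals.
\end{proposition}

\begin{proof}
For constants $\nu,K>0$ to be chosen, we set $\mu(t)=\eps e^{-\nu t}$ and
$$
W^{\pm}=\lambda\,\phi(\xi), \quad \lambda=1\pm\mu, \quad \xi=\zeta(t)-J(x), \quad J=J_g\mp\eps\psi, \quad \zeta=\zeta_0+ct\pm\frac{K}{\nu}(\eps-\mu).
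$$
We will take $\eps_0=\min\{1/2,c/(2K)\}$, so that $\zeta'\geq c/2$. Then $\xi$ has no critical points in space-time. As $\phi$ and $(\phi^m)'$ are locally absolutely continuous, $\LL W^{\pm}$ is a locally integrable function which vanishes for $\xi<0$. For $\xi>0$, \eqref{TW} gives
\begin{equation}\label{LW}
\begin{split}
\LL W^{\pm}&=\lambda'\phi+(\lambda\zeta'-\lambda^mc)\phi'+(\lambda^m-\lambda^p)\phi^p+\lambda^m\phi'\,\mathcal{R},\\
\mathcal{R}&:=m\phi^{m-1}(\Delta J-k)-Q'(\phi)\big(|\nabla J|^2-1\big).
\end{split}
\end{equation}

We first estimate $\mathcal{R}$. By \eqref{psi} and Lemma \ref{lem.J}, with a larger $C_g$,
$$
\pm\mathcal{R}\geq\psi\left(\frac{m\eps}{4}\phi^{m-1}-C_gQ'(\phi)\right).
$$
Since $p<m$, \eqref{Q.inf} shows that the right-hand side is nonnegative for $\xi\geq\xi_0$, where $\xi_0$ depends on $g$ and $\eps$. If $0<\xi<\xi_0$, then $Q'(\phi)$ is bounded and $J>\zeta-\xi_0$. As $J-r$ is bounded, this gives $\psi\leq Ce^{-\zeta/2}$. In both cases $\pm\lambda^m\mathcal{R}\geq-C_1e^{-\zeta/2}$, with $C_1=C_1(g,\eps)$.

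Next, as $\lambda\in[1/2,3/2]$, there are $b_1,b_2>0$, depending only on $m,p,N$, such that
$$
\pm(\lambda^m-\lambda^p)\geq b_1\mu, \qquad c|\lambda^m-\lambda|\leq b_2\mu.
$$
We choose $K=2(b_2+2)$ and $\nu=\min\{b_1/C_0,1/C_0,c/4\}$. Then \eqref{LW} and \eqref{phi.est} yield
$$
\pm\LL W^{\pm}\geq\mu\left(-\nu\phi+2\phi'+b_1\phi^p\right)-C_1e^{-\zeta/2}\phi'\geq\big(\mu-C_1e^{-\zeta/2}\big)\phi'.
$$
Since $e^{-\zeta/2}\leq e^{-\zeta_0/2}e^{-\nu t}$, the last expression is nonnegative when $\zeta_0\geq\zeta_*:=2\ln(C_1/\eps)$. Thus $W^+$ is a supersolution and $W^-$ is a subsolution for $t\geq0$. Both have compact support on bounded time intervals.

For large $\zeta_0$ we have $u_0\leq W^+(0)$, so every $u_j$ lies below $W^+$. This proves the last assertion. In case (a), $u(T)\leq W^+(0)$, and comparison gives
$$
u(T+t)\leq(1+\mu(t))\,\phi\big(\zeta_0+ct-J_g+(K/\nu+1)\eps\big), \quad t\geq0.
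$$
The argument of $\phi$ is at most $Ct$ for $t\geq1$. By the second inequality in \eqref{phi.est}, we have $\ln\phi(\xi+\eps)-\ln\phi(\xi)\geq\eps/(C_0(2+Ct))$ for $0<\xi\leq Ct$. Since $\mu$ decays exponentially, for large $t$ we can remove the factor $1+\mu$ by adding $\eps$ to the argument. This proves (a) with $K_0=K/\nu+2$. Part (b) follows in the same way from $u(T+t)\geq W^-(t)$.
\end{proof}

\section{Proof of Theorems \ref{th.conv}, \ref{th.regions} and \ref{th.dense}}\label{sec.proof}

We need one more tool, which gives compactness with respect to the angle. Below, $|\omega-\omega'|$ is the Euclidean distance in $\real^N$.

\begin{lemma}\label{lem.cone}
Assume \eqref{icond} and let $L=(\tanh(R_0+1)-\tanh R_0)^{-1}$. Then, for all $t>0$,
$$
u(r',\omega',t)\leq u(r,\omega,t) \quad {\rm whenever} \quad r\geq R_0+1, \quad r'-r\geq L|\omega-\omega'|.
$$
In particular, $u$ is nonincreasing in $r$ for $r\geq R_0+1$.
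\end{lemma}

\begin{proof}
We may assume that $r'>r$. Let $x=(r,\omega)$, $x'=(r',\omega')$ and $\Sigma=\sinh r'-\sinh r$. Since $\Sigma\geq(r'-r)\sinh r$, we have
$$
|\omega'\sinh r'-\omega\sinh r|\leq\Sigma+|\omega-\omega'|\sinh r\leq\Sigma(1+1/L).
$$
Also, $\cosh r'-\cosh r\geq\Sigma\tanh(R_0+1)$. For $y=(\varrho,\vartheta)\in B_{R_0}$, the law of cosines gives
\begin{align*}
\frac{\cosh d(y,x')-\cosh d(y,x)}{\cosh\varrho}&=\cosh r'-\cosh r-\tanh\varrho\ \vartheta\cdot(\omega'\sinh r'-\omega\sinh r)\\
&\geq\Sigma\big[\tanh(R_0+1)-(1+1/L)\tanh R_0\big]\geq0.
\end{align*}
Hence $u_0$ vanishes in the half-space $\Pi=\{y:d(y,x')<d(y,x)\}$. Let $\pi$ be the reflection in $\partial\Pi$, which is an isometry exchanging $x$ and $x'$. The compactly supported solutions $u$ and $u\circ\pi$ agree on $\partial\Pi$ and are ordered in $\Pi$ at $t=0$. By comparison, $u\leq u\circ\pi$ in $\Pi$. Evaluating at $x'$ gives the claim.
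\end{proof}

\begin{proof}[Proof of Theorem \ref{th.conv}]
The entropy will show that $u$ is close to a wave along a sequence of times, and Proposition \ref{prop.stab} will then keep it close. We proceed in five steps.

\medskip

\noindent \textbf{Step 1. The solution is trapped between two waves.} We apply Proposition \ref{prop.stab} with $g=0$ and $\eps=\eps_0$. The hypothesis of (a) holds with $T=0$ and a large $\zeta_0$. By Lemma \ref{lem.grow}, the hypothesis of (b) holds with $\zeta_0=\zeta_*$ and a large $T$. Since $J_0-r$ is bounded, there is $A>0$ such that, for all large $t$,
\begin{equation}\label{trap}
\phi(ct-r-A)\leq u(x,t)\leq\phi(ct-r+A), \quad x\in\hyp.
\end{equation}

\noindent \textbf{Step 2. The level sets are Lipschitz graphs.} For $z>0$ and $t$ large depending on $z$, let
$$
R_z(\omega,t)=\max\{r:u(r,\omega,t)\geq\phi(z)\}, \qquad h_z(\omega,t)=R_z(\omega,t)+z-ct.
$$
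By \eqref{trap}, $|h_z|\leq A$, so $R_z\geq R_0+1$ for large $t$. Suppose that $R_z(\omega',t)>R_z(\omega,t)+L|\omega-\omega'|$. Then Lemma \ref{lem.cone} gives $u(r,\omega,t)\geq\phi(z)$ at $r=R_z(\omega',t)-L|\omega-\omega'|$, against the definition of $R_z(\omega,t)$. Hence $h_z(\cdot,t)$ is $L$-Lipschitz.

\medskip

\noindent \textbf{Step 3. Along a sequence of times all levels have the same shift.} Fix $0<z<z'$ and let $t$ be large. By the monotonicity in $r$, the phase $Z$ decreases from $z'$ to $z$ on the interval $[R_{z'},R_z]$ of each ray. Therefore
$$
h_z(\omega,t)-h_{z'}(\omega,t)=\int_{R_{z'}}^{R_z}(1+\partial_rZ)\,dr.
$$
This interval has length at most $z'+2A$. On it, $w(u)$ and $e^{-kct}\sinh^kr$ are bounded below by positive constants independent of $\omega$ and $t$. Since $|1+\partial_rZ|\leq|\nabla Z+\nabla r|$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{levels}
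\int_{\sph}|h_z(\omega,t)-h_{z'}(\omega,t)|^2\,d\omega\leq C(z,z')\,\mathcal{D}(t).
\end{equation}
By Proposition \ref{prop.ent} there are times $t_i\to\infty$ with $\mathcal{D}(t_i)\to0$. By Step 2 and the Arzel\`a-Ascoli theorem, we may assume that the functions $h_z(\cdot,t_i)$ with $z=1$ converge uniformly to an $L$-Lipschitz function $h$ with $|h|\leq A$. For any other $z>0$, \eqref{levels} gives $h_z(\cdot,t_i)\to h$ in $L^2(\sph)$, and the convergence is uniform by the Lipschitz bound. Since $R_z$ is monotone in $z$, it is also uniform for $z$ in compact subsets of $(0,\infty)$.

\medskip

\noindent \textbf{Step 4. Pointwise bounds at the times $t_i$.} Fix $\eps\in(0,\eps_0]$ and write $\xi=ct_i+h(\omega)-r$. We claim that, for large $i$,
\begin{equation}\label{order}
(1-\eps)\phi(\xi-2\eps)\leq u(x,t_i)\leq(1+\eps)\phi(\xi+4\eps), \quad x\in\hyp\setminus\{o\}.
\end{equation}
By \eqref{trap}, $u(t_i)$ lies between $\phi(\xi-2A)$ and $\phi(\xi+2A)$. By \eqref{phi.inf}, $\phi(\xi\pm2A)/\phi(\xi)\to1$ as $\xi\to\infty$. Hence there is $z_1>2$, independent of $i$, such that \eqref{order} holds where $\xi\geq z_1-1$.

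Let $z_0\in(0,\eps)$, to be fixed below. For large $i$ we have $|h_z(\cdot,t_i)-h|<\eps$ for all $z\in[z_0,z_1]$. Consider a point with $\xi<z_1-1$, where $r\geq R_0+1$ if $i$ is large. If $\xi\geq2\eps$, then $r<R_z$ for $z=\xi-\eps$, so $u\geq\phi(\xi-\eps)$. If $\xi<2\eps$, the lower bound in \eqref{order} is trivial. Likewise $r>R_z$ for $z=\max\{\xi+\eps,z_0\}$, so
\begin{equation}\label{small}
u(x,t_i)\leq\max\{\phi(\xi+\eps),\phi(z_0)\} \quad {\rm where} \ \xi<z_1-1.
\end{equation}
As $z_0<\eps$, this gives the upper bound in \eqref{order} where $\xi>-3\eps$.

It remains to show that $u(x_0,t_i)=0$ if $\xi(x_0)\leq-3\eps$. Let $\Omega$ be the ball of center $x_0$ and radius $\eps$, and let $\tau=(2A+1)/c$. In $\Omega$ we have $r\geq ct_i-A$. By \eqref{trap}, $u(t_i-\tau)=0$ in $\Omega$. Moreover, $\omega$ varies in $\Omega$ by at most $\eps/\sinh(ct_i-A)$ from its value at $x_0$, so $\xi\leq-\eps$ in $\Omega$ for large $i$. By \eqref{small} and \eqref{BC}, for large $i$ independent of $x_0$,
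$$
u\leq2\phi(z_0) \quad {\rm in} \ \overline{\Omega}\times[t_i-\tau,t_i].
$$
Let $\varrho=d(\cdot,x_0)$ and $V=\alpha e^{t-t_i}\varrho^{2/(m-1)}$. Since $\Delta\varrho^{2m/(m-1)}\leq C\varrho^{2/(m-1)}$ for $\varrho\leq1$, we have
$$
\LL V\geq(1-C\alpha^{m-1}-\alpha^{p-1})V\geq0 \quad {\rm in} \ \Omega\times[t_i-\tau,t_i]
$$
for a small $\alpha=\alpha(m,p,N)>0$. We now fix $z_0$ so small that $2\phi(z_0)\leq\alpha e^{-\tau}\eps^{2/(m-1)}$. Then $u\leq V$ on the parabolic boundary of this cylinder. Hence $u(x_0,t_i)\leq V(x_0,t_i)=0$, and \eqref{order} is proved.

\medskip

\noindent \textbf{Step 5. End of the proof.} Choose a smooth $g$ with $\|g-h\|_{\infty}\leq\eps$. Outside a fixed ball, $|J_g-r+h(\omega)|\leq2\eps$. There, for large $i$, \eqref{order} implies
$$
(1-\eps)\phi(ct_i-4\eps-J_g)\leq u(t_i)\leq(1+\eps)\phi(ct_i+6\eps-J_g).
$$
Inside that ball the same inequalities hold for large $i$, by \eqref{trap} and \eqref{phi.inf}. We fix such an $i$ with $ct_i-4\eps\geq\zeta_*(g,\eps)$ and apply Proposition \ref{prop.stab} with $T=t_i$. Since $\|J_g-J_h\|_{\infty}\leq\eps$, we obtain, for all large $t$,
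$$
\phi\big(ct-J_h-(K_0+7)\eps\big)\leq u(t)\leq\phi\big(ct-J_h+(K_0+7)\eps\big) \quad {\rm in} \ \hyp.
$$
Neither $h$ nor $K_0$ depends on $\eps$, so \eqref{conv} follows. Finally, let $R(\omega,t)=\sup\{r:u(r,\omega,t)>0\}$. By \eqref{conv} and \eqref{Jh}, $R(\omega,t)-ct\to h(\omega)$ uniformly. In particular, $h$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.regions}]
For large $t$ we have $u(t)>0$ in $B_{R_0+2}$. Lemma \ref{lem.cone} then shows that the positivity set is $\{r<R(\omega,t)\}$ and, as in Step 2, that $R(\cdot,t)$ is $L$-Lipschitz. The limit in (a) has just been proved. By \eqref{phi.inf}, $\phi^{m-p}$ is uniformly continuous on $\real$, so \eqref{conv} gives (b). Part (c) follows from (b) and \eqref{phi.inf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.dense}]
By approximation we may assume that $g$ is smooth. Let $\eps'=\min\{\eps_0,\eps/K_0\}$, take $a\geq\zeta_*(g,\eps')$ with $a>\min J_g$, and set $u_0=\phi(a-J_g)$. This datum satisfies \eqref{icond}, and both parts of Proposition \ref{prop.stab} apply with $T=0$, $\zeta_0=a$ and $\eps'$ in place of $\eps$. Hence $|R(\omega,t)-ct-a-g(\omega)|\leq\eps+o(1)$ as $t\to\infty$, and Theorem \ref{th.regions}(a) concludes the proof.
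\end{proof}

\section{Proof of Theorem \ref{th.const}}\label{sec.const}

Here $k$ is the constant in \eqref{cheeger}, and $c$, $Q$, $\eta$, $G$ are the corresponding objects from Section \ref{sec.wave}. Applying the first inequality in \eqref{cheeger} to $v^2$ gives
\begin{equation}\label{poinc}
\frac{k^2}{4}\|v\|_2^2\leq\|\nabla v\|_2^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th.const}]
As $u_0$ is bounded, we may assume that $q\geq2$. In Steps 1 to 3 we write $u$ for $u_j$, and no constant depends on $j$. We fix
$$
\gamma>kc, \qquad 0<\beta'<\beta<\frac{mk^2}{m-p}.
$$

\noindent \textbf{Step 1. The volume of a level set.} We modify the entropy near zero, so that it is finite on $L^q\cap L^{\infty}$. Choose $\eps\in(0,1)$ with $(1+\eps)kc\leq(1-\eps)\gamma$. Then choose $\delta>0$ with $Q(\delta)\leq(1+\eps)c\delta$ and $q\delta^{p-1}\leq\gamma$. Set
$$
\tilde\eta(s)=\eta(\delta)\min\left\{1,\left(\frac{s}{\eps\delta}\right)^{q-1}\right\} \ \ {\rm for} \ s\leq\delta, \qquad \tilde\eta(s)=\eta(s) \ \ {\rm for} \ s>\delta, \qquad \tilde F(s)=\int_0^s\tilde\eta.
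$$
We apply \eqref{chain} to $\tilde F$. On $\{u\leq\delta\}$ we drop the gradient term. On $\{u>\delta\}$ we use \eqref{square} with a unit vector $X$ opposite to $\nabla Z$, which bounds the integrand by $k\eta(u)Q(u)-|\nabla G(u)|$. The first inequality in \eqref{cheeger}, applied to $(G(u)-G(\delta))_+$, and \eqref{ident} then give
$$
\frac{d}{dt}\int\tilde F(u)\leq\int\Gamma(u), \qquad \Gamma(s)=\begin{cases}\tilde\eta(s)s^p, & s\leq\delta,\\[1mm] k\eta(\delta)Q(\delta)+kc\int_{\delta}^s\eta, & s>\delta.\end{cases}
$$
For $s\leq\delta$ we have $s\tilde\eta(s)\leq q\tilde F(s)$. Also, $\tilde F(\delta)\geq(1-\eps)\delta\eta(\delta)$. By the choice of $\eps$ and $\delta$, it follows that $\Gamma\leq\gamma\tilde F$ on $[0,\infty)$. Since $\tilde F(u_0)$ is integrable, we conclude that
\begin{equation}\label{vol}
|\{u(t)>1\}|\leq Ce^{\gamma t}, \quad t\geq0.
\end{equation}

\noindent \textbf{Step 2. An exponential moment.} Let $H\in C^1([0,\infty))$ vanish on $[0,1]$ and satisfy $H''(s)=s^{2(m-p-1)}e^{\beta s^{m-p}}$ for $s>1$. Let $\Psi(s)=\int_0^s(m\tau^{m-1}H''(\tau))^{1/2}d\tau$ and $b=\beta(m-p)$. By L'H\^opital's rule, as $s\to\infty$,
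$$
H(s)\sim\frac{e^{\beta s^{m-p}}}{b^2}, \qquad s^pH'(s)\sim\frac{s^{m-1}e^{\beta s^{m-p}}}{b}, \qquad \frac{k^2}{4}\Psi(s)^2\sim\frac{mk^2s^{m-1}e^{\beta s^{m-p}}}{b^2}.
$$
Since $b<mk^2$, the function $s^pH'-k^2\Psi^2/4$ is bounded above, and it vanishes on $[0,1]$. Thus \eqref{chain} and \eqref{poinc}, applied to $\Psi(u)$, give $\frac{d}{dt}\int H(u)\leq C|\{u>1\}|$. By \eqref{vol},
\begin{equation}\label{moment}
\int_{\{u(t)>2\}}e^{\beta u^{m-p}}\leq Ce^{\gamma t}, \quad t\geq0.
\end{equation}

\noindent \textbf{Step 3. The uniform bound.} Let $T>0$, $K\geq\max\{2,\|u_0\|_{\infty}\}$ and $\rho=2(n+2)/n$. For $l\geq K$ set $A_l=\{(x,t):0<t<T,\ u(x,t)>l\}$ and $v=(u-l)_+$, and let $I=\iint_{A_K}u^{p(n+2)}$. We test the equation with $v$, noting that $v(0)=0$ and $mu^{m-1}\geq1$ on $A_l$. The Sobolev inequality in \eqref{cheeger} and H\"older's inequality give, with space-time norms and $C$ independent of $T$,
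$$
\|v\|_{\rho}^2\leq C\Big(\sup_{0<t<T}\int v^2+\iint|\nabla v|^2\Big)\leq C\iint u^pv\leq CI^{1/(n+2)}\|v\|_{\rho}|A_l|^{1/2}.
$$
Hence
$$
|A_{l'}|\leq\left(\frac{CI^{1/(n+2)}}{l'-l}\right)^{\rho}|A_l|^{\rho/2}, \quad l'>l\geq K.
$$
As $\rho>2$, Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KS80} shows that $|A_l|=0$ for $l-K\geq CI^{1/(n+2)}|A_K|^{1/2-1/\rho}$. Since $1/2-1/\rho=1/(n+2)$ and $|A_K|\leq I$,
\begin{equation}\label{sup}
\sup_{0<t\leq T}\|u(t)\|_{\infty}\leq K+CI^{2/(n+2)}.
\end{equation}
Fix $\beta''\in(\beta',\beta)$. By \eqref{moment}, $I\leq C\exp(\gamma T-\beta''K^{m-p})$. For fixed $K$, \eqref{sup} thus bounds $u_j$ uniformly on bounded time intervals, so the solution is global. For large $T$ we may take $K^{m-p}=\gamma T/\beta'$, and then $I\to0$ as $T\to\infty$, uniformly in $j$. Letting $j\to\infty$, we obtain
$$
\limsup_{T\to\infty}\frac{\|u(T)\|_{\infty}^{m-p}}{T}\leq\frac{\gamma}{\beta'}.
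$$
Estimate \eqref{const} follows as $\gamma\to kc$ and $\beta'\to mk^2/(m-p)$.

\medskip

\noindent \textbf{Step 4. Equality on $\hyp$.} If $u_0\not\equiv0$, then $u$ lies above the solution whose datum is the restriction of $u_0$ to a large ball. Theorem \ref{th.regions}(c), applied to the latter, gives the matching lower bound uniformly on compact sets.
\end{proof}

\section*{Final discussion: extensions and open questions}

We end with three questions that the present paper does not answer.

\medskip

\noindent \textbf{1. Data without compact support.} For such data Theorem \ref{th.const} gives only the leading term. The entropy $\int F(u_0)$ is finite for $u_0\in L^1\cap L^{\infty}$, which suggests convergence to a wave with $e^{kh}\in L^1(\sph)$. However, Lemma \ref{lem.cone} and the upper bound in \eqref{trap} are then unavailable.

\medskip

\noindent \textbf{2. Rate of convergence and regularity of the shift.} The proof of Theorem \ref{th.conv} uses compactness and gives no rate. We expect the front to converge exponentially fast. We also do not know whether $h$ is always more regular than Lipschitz, or which functions occur exactly as shifts.

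\medskip

\noindent \textbf{3. Other geometries.} The entropy estimate of Proposition \ref{prop.ent} uses only $\Delta r\geq k$, whereas Lemma \ref{lem.cone} relies on reflections. Extending Theorem \ref{th.conv} to asymptotically hyperbolic manifolds, or to the other symmetric spaces of rank one, would require a different source of compactness in the angular variable.

\end{document}
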